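\documentclass[10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage[a4paper,textheight=24.5cm,textwidth=16cm,centering]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{defintro}{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{constr}[thm]{Construction}

\newcommand{\fami}{\mathcal{F}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\TrG}{\mathsf{Tr}^{\mathsf{Gl}}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\hits}{\rightsquigarrow}
\newcommand{\lp}{{}^{\perp}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

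\title{A dichotomy for lattices of global transfer systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Global transfer systems classify levels of commutativity in global homotopy theory, and for finite abelian groups they form a product of chains. We determine how far a classification of this kind extends. Let $\fami$ be a family of finite groups which contains the abelian groups and is closed under subgroups, quotients and products. We prove that its lattice of global transfer systems is either distributive or universal. In the first case we describe the lattice in terms of coprime representations. In the second case every lattice of global or equivariant transfer systems of finite groups is a complete subquotient of it. The first case occurs exactly when the groups in $\fami$ are solvable with abelian Sylow subgroups and an explicit directed graph on the primes has no cycle.
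\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\fami$ be a family of finite groups. A \emph{global $\fami$-transfer system} is a collection of inclusions $H\leq G$ in $\fami$ which contains the identities and is closed under composition and under taking preimages along all homomorphisms. These objects were introduced by Barrero, who showed that they classify global $N_\infty$-operads \cite{Bar1}. They also index the intermediate forms of global semiadditivity and stability of Cnossen, Lenz and Linskens \cite{CLL}. They form a complete lattice $\TrG(\fami)$, and the basic problem is to describe it.

For finite abelian groups Barrero found that this lattice is a product of chains, one for each prime \cite{Bar2}. Balchin and Barrero \cite{BB} then showed that for any family the irreducible elements correspond to \emph{endopure} subgroups. This allowed them to carry out the first non-abelian computations. Some of the resulting lattices are chains, while others are not even distributive, and they raise the question of which lattice-theoretic properties $\TrG(\fami)$ has \cite[\S5.2]{BB}. In the equivariant setting, Luo and Rognerud proved that lattices of transfer systems are always semidistributive and congruence uniform \cite{LR}.

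The goal of this paper is to find the exact limit of the abelian classification, and to say what lies on either side of it. We work with \emph{multiplicative global families} in the sense of \cite{PS}, that is, with families closed under subgroups, quotients and finite products. The limit turns out to be the following condition.

\begin{defintro}[Definition~\ref{def:acyclic}]
Let $r$, $\ell$, $q$ be distinct primes. An \emph{$(r,q)$-tower} is a finite group $A\rtimes(V\rtimes C_r)$, where $V$ is a non-trivial irreducible $\FF_\ell C_r$-module and $A$ is a non-zero free $\ZZ/q^2$-module with $C_A(V)=0$. Draw an arrow $r\to q$ if an $(r,q)$-tower is a subquotient of a group in $\fami$. The family $\fami$ is \emph{acyclic} if its groups are solvable with abelian Sylow subgroups and these arrows form no directed cycle.
\end{defintro}

Acyclic families can contain groups of every derived length. For all of them we obtain a classification. If $J$ has order prime to $p$ and $V$ is an irreducible $\FF_pJ$-module, let $V_e$ be the lift of $V$ to a free $\ZZ/p^e$-module. We call the inclusion $pV_e\rtimes J\leq V_e\rtimes J$ an \emph{affine transfer}. For $J=1$ these are the inclusions $C_{p^{e-1}}\leq C_{p^e}$ which govern the abelian case.

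\begin{thmintro}[Theorems~\ref{thm:affine} and~\ref{thm:classification}]
Let $\fami$ be an acyclic family. Then every endopure transfer in $\fami$ is affine, and $\TrG(\fami)$ is the lattice of down-closed sets of affine transfers in $\fami$. In particular it is distributive.
\end{thmintro}

The order on affine transfers is expressed in terms of representations in Proposition~\ref{prop:order}. Our main theorem says that as soon as acyclicity fails, the classification problem contains the one for all finite groups.

\begin{thmintro}[Theorem~\ref{thm:main}]
Let $\fami$ be a multiplicative global family containing the finite abelian groups. Exactly one of the following holds.
\begin{enumerate}
\item The family $\fami$ is acyclic, and $\TrG(\fami)$ is the distributive lattice described above.
\item The family $\fami$ is not acyclic. For every family $\mathcal E$ of finite groups and every finite group $G$, the lattices $\TrG(\mathcal E)$ and $\Tr(G)$ are complete quotients of complete sublattices of $\TrG(\fami)$. Moreover $\TrG(\fami)$ contains a free lattice of countably infinite rank.
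\end{enumerate}
\end{thmintro}

Thus a single non-trivial lattice identity forces distributivity. The statement is modelled on the tame--wild dichotomy for algebras \cite{Dro}. The second alternative already holds for very small families, such as those generated by $Q_8$ or by $A_5$. In particular, the lattice for all finite groups is a subquotient of the lattice for $2$-groups of class two and exponent four. The hypothesis on abelian groups is used only to know that $C_{p^2}\in\fami$ whenever $\fami$ contains a non-abelian $p$-group; see Section~\ref{subsec:hyp}.

We prove the classification in Section~\ref{sec:acyclic}. In Section~\ref{sec:universal} we reduce universality to the existence of certain rigid Boolean lattices of subgroups. In Section~\ref{sec:constructions} we build these in each of the three ways that acyclicity can fail. Section~\ref{sec:examples} contains examples.

\section{Recollections}

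All groups are finite. A \emph{family} is a non-empty class of groups closed under subgroups and isomorphisms. We call it \emph{multiplicative} if it is also closed under quotients and finite products.

\subsection{Transfer systems}

A \emph{transfer} in a family $\fami$ is a pair $(H\leq G)$ with $G\in\fami$. Its \emph{restrictions} are the transfers $(\phi^{-1}(H)\leq K)$ for homomorphisms $\phi\colon K\to G$. A \emph{global transfer system} is a set of transfers containing the trivial ones and closed under composition and restriction. Meets in $\TrG(\fami)$ are intersections, and a join is the closure of the union under composition. We write $\langle\mathcal Y\rangle$ for the system generated by a set $\mathcal Y$. It consists of the composites of restrictions of members of $\mathcal Y$.

A proper subgroup $H$ of $G$ is \emph{endopure} if every endomorphism $\phi$ of $G$ with $H\leq\phi^{-1}(H)\neq G$ is injective. We need the following part of the main result of Balchin and Barrero.

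\begin{thm}[{\cite[\S4]{BB}}]\label{thm:BB}
Every global transfer system is generated by the endopure transfers that it contains.
\end{thm}

A \emph{transfer} in a finite lattice $L$ is a pair $(a\leq b)$, and its restrictions are the pairs $(a\wedge c\leq c)$ with $c\leq b$. Transfer systems on $L$ are defined as above, and they form a lattice $\Tr(L)$ with the same description of meets and joins. The equivariant lattice $\Tr(G)$ is the sublattice of conjugation-invariant transfer systems on the subgroup lattice of $G$.

In the two settings we write
\begin{align*}
(H\leq G)\hits(H'\leq G')&\quad\text{if some $\phi\colon G\to G'$ has $\phi(H)\leq H'$ and $\phi(G)\not\leq H'$},\\
(a\leq b)\hits(c\leq d)&\quad\text{if $a\leq c$, $b\leq d$ and $b\not\leq c$}.
\end{align*}
Let $\lp\mathcal Y$ be the set of transfers $X$ such that $X\hits Y$ holds for no $Y\in\mathcal Y$. This is a lifting property, and the next lemma is standard from that point of view; compare \cite{FOOQW,LR}.

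\begin{lemm}\label{lem:perp}\leavevmode
\begin{enumerate}
\item In both settings $\lp\mathcal Y$ is closed under composition and equals $\lp\langle\mathcal Y\rangle$. In particular $\lp(\bigvee T_i)=\bigcap\lp T_i$.
\item For $T\in\Tr(L)$ and $a\leq b$ there is $c\in[a,b]$ with $(a\leq c)\in\lp T$ and $(c\leq b)\in T$.
\item For $T_i\in\Tr(L)$, every member of $\lp(\bigcap T_i)$ is a composite of members of $\bigcup\lp T_i$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Suppose that $\phi$ witnesses $(H\leq G)\hits(H'\leq G')$ and that $H\leq K\leq G$. Then $\phi$ witnesses the same relation for $(K\leq G)$ if $\phi(K)\leq H'$, and for $(H\leq K)$ otherwise. This gives closure under composition. The equality holds because the transfers $Y$ with $X\not\hits Y$ form a transfer system \cite[\S4.1]{BB}. The arguments for lattices are identical.

(2) The elements $c\in[a,b]$ with $(c\leq b)\in T$ are closed under meets; take the least one. If $(a\leq c)\hits(u\leq v)$ with $(u\leq v)\in T$, then $c\wedge u$ would be a smaller one.

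(3) Let $(a\leq b)\in\lp(\bigcap T_i)$, and take $c\in[a,b]$ maximal such that $(a\leq c)$ is such a composite, possibly empty. By (2) and maximality, $(c\leq b)$ lies in every $T_i$. If $c\neq b$ then $(a\leq b)\hits(c\leq b)$, a contradiction.
\end{proof}

\subsection{Groups with abelian Sylow subgroups}\label{subsec:facts}

An \emph{A-group} is a group whose Sylow subgroups are abelian. For a set of primes $\pi$, we write $O_\pi(G)$ for the largest normal $\pi$-subgroup of $G$, and $O^\pi(G)$ for the smallest normal subgroup with quotient a $\pi$-group. Besides the Schur--Zassenhaus theorem we use the following facts.

\textbf{(F1)} If $G$ is a solvable A-group, then $G/O_{p'}(G)$ has a normal Sylow $p$-subgroup, by \cite[Lemma~1.2.3]{HH}. We denote it by $P_p(G)$. The group $G$ acts on it through a $p'$-group, and every $p$-subgroup of $G$ maps injectively into it.

\textbf{(F2)} Let a $p'$-group $K$ act on an abelian $p$-group $A$. Then $A=C_A(K)\oplus[A,K]$, and taking fixed points is exact. The ring $\ZZ_pK$ is a product of matrix rings over unramified extensions of $\ZZ_p$. Hence $A$ is a direct sum of modules $V_e$, where $V$ is an irreducible $\FF_pK$-module and $V_e$ is its unique lift to a free $\ZZ/p^e$-module. The module $V_e$ is projective over $(\ZZ/p^e)K$, it has the same kernel as $V$, and its submodules are the $p^kV_e$.

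\textbf{(F3)} A group acting on a solvable group of coprime order leaves some Sylow $p$-subgroup invariant, for each prime $p$ \cite[Theorem~6.2.2]{Gor}.

\textbf{(F4)} A surjection of A-groups $H\to K$ splits if, for each prime $q$ dividing $|K|$, the induced surjection of Sylow $q$-subgroups splits. This is a case of a theorem of Shemetkov; see \cite[Theorem~4]{Sam}.

\section{Endopurity in acyclic families}\label{sec:acyclic}

\subsection{Towers and affine transfers}

\begin{defi}\label{def:acyclic}
Let $r\neq q$ be primes. An \emph{$(r,q)$-tower} is a group $A\rtimes(V\rtimes C_r)$, where $V$ is a non-trivial irreducible $\FF_\ell C_r$-module for a prime $\ell\notin\{r,q\}$, and $A$ is a non-zero free $\ZZ/q^2$-module with $C_A(V)=0$. The directed graph $\Gamma(\fami)$ has the primes as vertices, and an arrow $r\to q$ if an $(r,q)$-tower is a subquotient of a group in $\fami$. The family $\fami$ is \emph{acyclic} if it consists of solvable A-groups and $\Gamma(\fami)$ has no directed cycle.
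\end{defi}

\begin{defi}
Let $J$ be a $p'$-group, $V$ an irreducible $\FF_pJ$-module and $e\geq1$. A transfer is \emph{affine} if it is isomorphic to one of the form
\[Z(J,V,e)=(pV_e\rtimes J\leq V_e\rtimes J).\]
\end{defi}

Note that the subgroup in an affine transfer is maximal. The next lemma is how towers will arise.

\begin{lemm}\label{lem:tower}
Let an A-group $K$ of order prime to $q$ act on a free $\ZZ/q^e$-module $A$, where $e\geq2$. Let $R\leq K$ be an $r$-subgroup, and let $W\leq K$ be an $\ell$-subgroup with $\ell\neq r$ and $[W,R]=W$. If some $u\in A$ is fixed by $R$ but not by $W$, then an $(r,q)$-tower is a subquotient of $A\rtimes K$.
\end{lemm}

\begin{proof}
We have $C_W(R)=1$. Replace $W$ by a minimal $R$-invariant subgroup which moves $u$. Then $W$ is an indecomposable $R$-module and its Frattini subgroup $\Phi(W)$ fixes $u$. By (F2), $U=W/\Phi(W)$ is a non-trivial irreducible $R$-module. The subgroup $C=\Phi(W)C_R(W)$ is normal in $WR$ and fixes $u$. We have $WR/C=U\rtimes\bar R$ with $\bar R$ faithful on $U$. This quotient acts on $A_1=C_A(C)$, with $U$ acting non-trivially.

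Choose $C_r\leq\bar R$. As $\bar R$ is abelian, $C_U(C_r)$ is a proper $\bar R$-submodule and so is trivial. Hence $U$ is a sum of non-trivial irreducible $C_r$-modules, and one of them, say $V$, acts non-trivially on $A_1$. Now $B=[A_1,V]$ is a non-zero direct summand of $A$, so it is free over $\ZZ/q^e$. The group $(B/q^2B)\rtimes(V\rtimes C_r)$ is the required tower.
\end{proof}

\subsection{Endopure transfers are affine}

In this subsection $G$ belongs to an acyclic family $\fami$, and $H$ is a proper subgroup of $G$.

A \emph{kernel for $H$} is a normal subgroup $N$ of $G$ which is maximal subject to $HN\neq G$. Given one, put $M=HN/N$ and let $V$ be a minimal normal subgroup of $G/N$. Maximality gives $VM=G/N$. As $V$ is abelian, $V\cap M$ and $C_M(V)$ are normal in $G/N$, and maximality shows that they are trivial. Thus
\[G/N=V\rtimes M,\]
with $M$ acting faithfully and irreducibly. In particular $V$ is its own centralizer. It is therefore the unique minimal normal subgroup of $G/N$ and, since $G$ is an A-group, a Sylow subgroup. We write $\pi(N)$ for the set of primes dividing $|M|$.

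Number the primes dividing $|G|$ as $r_1,r_2,\dots$ so that an arrow $r_i\to r_j$ implies $i<j$. Choose a kernel $N$ for $H$ which minimizes $\sum_{r_i\in\pi(N)}2^i$, and put $\pi=\pi(N)$. If $N'$ is a kernel for $H$ with $\pi(N')\neq\pi$, then the last prime in the symmetric difference of these sets lies in $\pi(N')$. Therefore:
\begin{equation}\label{eq:star}
\text{if $q\in\pi\setminus\pi(N')$, there is $r\in\pi(N')\setminus\pi$ with no arrow $r\to q$.}
\end{equation}

\begin{prop}\label{prop:complement}
The subgroup $H$ contains a complement to $D=O^\pi(G)$ in $G$.
\end{prop}

\begin{proof}
If $HD\neq G$, then $D$ lies in a kernel $N'$ for $H$, and $\pi(N')$ is a proper subset of $\pi$. This contradicts the choice of $N$. So $H\to G/D$ is surjective, and by (F4) it suffices to split it on Sylow $q$-subgroups for each $q\in\pi$.

Let bars denote images in $G/O_{q'}(G)$. Write $Q=P_q(G)=Q_0\oplus Q_1$, with $Q_0=C_Q(D)$ and $Q_1=[Q,D]$. The group $(Q\cap\bar D)/Q_1$ is a central Sylow subgroup of $\bar D/Q_1$, hence a direct factor. As $D$ has no non-trivial $q$-quotient, we get $Q\cap\bar D=Q_1$. So the map that we have to split is the projection $Q\cap\bar H\to Q_0$.

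Put $E=O^\pi(H)\leq D$. Since $E$ acts trivially on $Q_0$, the subgroup
\[C_{Q\cap\bar H}(E)\leq Q_0\oplus C_{Q_1}(E)\]
still maps onto $Q_0$. If $qC_{Q_1}(E)=0$, then every non-zero element of $Q_0$ has a lift of the same order, and lifting a basis gives a splitting.

Suppose instead that $qC_{Q_1}(E)\neq0$. We will contradict \eqref{eq:star}. The $G$-module $Q_1$ has an indecomposable summand $A$ of exponent at least $q^2$ with $A_0=C_A(E)\neq0$. The subgroup $C=C_G(A_0)$ contains $E$ and is normalized by $H$. Put $\tilde H=CH$. If $\tilde H=G$, then $C$ is normal and $G/C$ is a $\pi$-group, so $D$ fixes $A_0$. This is impossible because $C_{Q_1}(D)=0$. Hence $\tilde H\neq G$.

As $C_G(A)\leq\tilde H$, there is a kernel $\tilde N\geq C_G(A)$ for $\tilde H$. Write $G/\tilde N=\tilde V\rtimes\tilde M$, where $\tilde V$ is an $\ell$-group, and let $N_1$ be the preimage of $\tilde V$ in $G$. If $HN_1=G$, then $\tilde N$ is a kernel for $H$. If not, some kernel for $H$ contains $N_1$. In either case we have a kernel $N'$ for $H$ such that all primes in $\pi(N')$ divide $|HN_1/N_1|$. Since $G/C_G(A)$ is a $q'$-group, $q\notin\pi(N')$. Let $r$ be given by \eqref{eq:star}, and let $R$ be a Sylow $r$-subgroup of $H$. Then $R\leq E$, the group $R$ acts non-trivially on $\tilde V$, and $r\neq\ell$.

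The Sylow $r$-subgroups of $G/\tilde N$ are not normal. By (F1), the image of $O_{r'}(G)$ in $G/\tilde N$ is therefore non-trivial, so it contains $\tilde V$. By (F3) there is an $R$-invariant Sylow $\ell$-subgroup $W_0$ of $O_{r'}(G)$, and it maps onto $\tilde V$. Then $W=[W_0,R]$ satisfies $[W,R]=W$ and maps onto $[\tilde V,R]\neq1$. So $W\not\leq\tilde H$, and $W$ moves an element of $A_0$, whereas $R$ fixes $A_0$. Lemma~\ref{lem:tower} shows that an $(r,q)$-tower is a subquotient of $A\rtimes G/C_G(A)$. This group is a quotient of $G/O_{q'}(G)$, because the latter splits over $Q$. Hence there is an arrow $r\to q$, a contradiction.
\end{proof}

\begin{thm}\label{thm:affine}
There are an affine transfer $(H_0\leq G_0)$, a surjection $\psi\colon G\to G_0$ and a homomorphism $\iota\colon G_0\to G$ with $\psi(H)\leq H_0=\iota^{-1}(H)$. If $H$ is endopure, then $(H\leq G)$ is affine.
\end{thm}

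\begin{proof}
Write $G/N=V\rtimes M$, where $V$ is a $p$-group, so that $p\notin\pi$. Let $J\leq H$ be a complement to $O^\pi(G)$. The map $G\to M$ factors through the retraction $G\to J$, so $V$ is an irreducible $J$-module.

We first construct $\psi$. We have $O_{p'}(G)\leq N$, and $G/O_{p'}(G)=P\rtimes L$, where $P=P_p(G)$ and $L$ may be chosen to map onto $M$. Let $\theta\colon P\to V$ be the induced map. Decompose $P$ into indecomposable $G$-modules. The summands on which $\theta$ is non-zero have the form $V_f$; let $A\cong V_e$ be one of least exponent. By projectivity of each $V_f$, there is a $G$-retraction $\rho\colon P\to A$ with $\theta\rho=\theta$. Thus $G\to V\rtimes M$ lifts to a surjection $G\to A\rtimes M$. Together with $G\to J$ it defines
\[\psi\colon G\longrightarrow(A\rtimes M)\times_MJ=A\rtimes J=:G_0.\]
This map is onto because $|A|$ and $|J|$ are coprime. It sends $H$ into $H_0=pA\rtimes J$.

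Next we construct $\iota$. Let $q\in\pi$. By (F1), the $q$-elements of $G$ act trivially on all $p$-chief factors of $G/O_{q'}(G)$, but they do not all act trivially on $V$. Since $O_{\pi'}(G)=\bigcap_{q\in\pi}O_{q'}(G)$, no chief factor of $G/O_{\pi'}(G)$ is $G$-isomorphic to $V$. Hence $A$ lies in the image of $O_{\pi'}(G)$. By (F3), $O_{\pi'}(G)$ has a $J$-invariant Sylow $p$-subgroup. It maps injectively and $J$-equivariantly into $P$, with image containing $A$. We obtain an embedding $\iota_0\colon A\rtimes J\to G$ which is the identity on $J$.

As $\iota_0(A)$ maps onto $V$, it is not contained in $H$. So $\iota_0^{-1}(H)=p^kA\rtimes J$ with $1\leq k\leq e$. The homomorphism $\iota(a,j)=\iota_0(p^{k-1}a,j)$ then has $\iota^{-1}(H)=H_0$.

Finally, $\phi=\iota\psi$ satisfies $H\leq\phi^{-1}(H)=\psi^{-1}(H_0)\neq G$. If $H$ is endopure, then $\phi$ is an automorphism. So $\psi$ is an isomorphism, and $H=\psi^{-1}(H_0)$ by comparing orders.
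\end{proof}

\subsection{The classification}

We preorder transfers by setting $X\leq Y$ if $X$ is a restriction of $Y$.

\begin{thm}\label{thm:classification}
Let $\fami$ be a family, and let $\mathcal M$ be a set of transfers $(H\leq G)$ in $\fami$ with $H$ maximal in $G$. Suppose that $\mathcal M$ contains every endopure transfer. Then $T\mapsto T\cap\mathcal M$ is an isomorphism from $\TrG(\fami)$ to the lattice of down-closed subsets of $\mathcal M$. If $\fami$ is acyclic, we may take $\mathcal M$ to be the set of affine transfers in $\fami$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:BB} we have $T=\langle T\cap\mathcal M\rangle$. A member of $\mathcal M$ is not a composite of two non-trivial transfers. Hence $\langle\mathcal D\rangle\cap\mathcal M=\mathcal D$ for every down-closed $\mathcal D\subseteq\mathcal M$. The last statement is Theorem~\ref{thm:affine}.
\end{proof}

\begin{prop}\label{prop:order}
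Let $Z=Z(J,V,e)$ and $Z'=Z(J',V',e')$ be affine transfers at the primes $p$ and $q$ respectively.
\begin{enumerate}
\item If $p=q$, then $Z\leq Z'$ if and only if $e\geq e'$ and $V$ is a summand of $\sigma^*V'$ for some $\sigma\colon J\to J'$.
\item If $p\neq q$, then $Z\leq Z'$ if and only if, for some $\sigma\colon V_e\rtimes J\to J'$, a vector of $\sigma^*V'$ has stabilizer $pV_e\rtimes J$.
\end{enumerate}
\end{prop}

\begin{proof}
By maximality, $Z\leq Z'$ is equivalent to $Z\hits Z'$. Let $\phi$ be a witness.

(1) After conjugating by an element of $pV'_{e'}$ we have $\phi(J)\leq J'$. So a witness amounts to a homomorphism $\sigma\colon J\to J'$ and a $J$-map $V_e\to\sigma^*V'_{e'}$ which is non-zero modulo $p$. The claim follows from (F2).

(2) Through $\phi$, the group $V_e\rtimes J$ acts by affine maps on the coset space $V'$ of $Z'$, and the stabilizer of $0$ is $pV_e\rtimes J$. The orbit of $0$ has $p$-power size, so it has a barycentre $v$, which is fixed. Let $\sigma$ be the composite of $\phi$ with the projection to $J'$. Then $g\cdot0=v-\sigma(g)v$, so $v$ has the stated stabilizer in $\sigma^*V'$. Conversely, given $\sigma$ and $v$, conjugating $\sigma$ by a lift of $v$ gives a witness.
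\end{proof}

\section{Universal lattices}\label{sec:universal}

\subsection{Rigid systems}

A \emph{complete subquotient} of a complete lattice is the image of a complete sublattice under a map preserving all meets and joins. This notion is natural here: if $\mathcal E\subseteq\fami$, then restriction exhibits $\TrG(\mathcal E)$ as a complete quotient of $\TrG(\fami)$ \cite[\S5.1]{BB}.

\begin{defi}
A complete lattice is \emph{universal} if $\prod_k\Tr(L_k)$ is a complete subquotient of it for every sequence $L_1,L_2,\dots$ of finite lattices.
\end{defi}

\begin{prop}\label{prop:all}
For every family $\mathcal E$ and every group $G$, the lattices $\TrG(\mathcal E)$ and $\Tr(G)$ are complete subquotients of every universal lattice.
\end{prop}

\begin{proof}
This is clear for $\Tr(G)$. Let $L_k$ run through the subgroup lattices of the groups in $\mathcal E$, one group for each isomorphism class. Restriction defines an injection $\TrG(\mathcal E)\to\prod_k\Tr(L_k)$. It preserves intersections, and it preserves joins because any factorization of $(H\leq K)$ takes place inside $K$.
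\end{proof}

From now on we fix a partition of the positive integers into sets $I_1,I_2,\dots$ with $|I_n|=n$.

\begin{defi}
A \emph{rigid system} in $\fami$ consists of groups $G^n_a\in\fami$, for $n\geq1$ and $a\subseteq I_n$, such that:
\begin{enumerate}
\item $G^n_a$ is a proper subgroup of $G^n_b$ whenever $a\subsetneq b$;
\item if $(G^n_a\leq G^n_b)\hits(G^m_c\leq G^m_d)$, where $a\subseteq b$ and $c\subseteq d$, then $n=m$ and $(a\subseteq b)\hits(c\subseteq d)$.
\end{enumerate}
\end{defi}

\begin{prop}\label{prop:rigid}
If $\fami$ contains a rigid system, then $\TrG(\fami)$ is universal.
\end{prop}

\begin{proof}
Embed each $L_k$ as a poset in the power set of some $I_{n_k}$, with the $n_k$ distinct. The rigid system gives a map $F$ from transfers in the $L_k$ to transfers in $\fami$. It preserves composition, and $FX\hits FY$ implies $X\hits Y$. Regard an element of $\Lambda=\prod_k\Tr(L_k)$ as a set of transfers in the disjoint union of the $L_k$, and put
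\[\Lambda'=\{(T,S)\in\Lambda\times\TrG(\fami)\mid F(T)\subseteq S\text{ and }F(\lp T)\subseteq\lp S\}.\]
This set is closed under all joins, by the description of joins and Lemma~\ref{lem:perp}(1). It is closed under all meets by Lemma~\ref{lem:perp}(1) and (3). The projection $\Lambda'\to\Lambda$ is surjective: for $S=\langle F(T)\rangle$ we have $F(\lp T)\subseteq\lp F(T)=\lp S$.

It remains to see that the other projection is injective. We show that $T=F^{-1}(S)$ for $(T,S)\in\Lambda'$. Suppose that $F(a\leq b)\in S$, and choose $c$ as in Lemma~\ref{lem:perp}(2). Then $F(a\leq c)$ lies in $\lp S$. It also lies in $S$, being a restriction of $F(a\leq b)$. Since $X\hits X$ for every non-trivial $X$, we get $a=c$. Hence $(a\leq b)\in T$.
\end{proof}

\subsection{Free sublattices}

We now show that universal lattices satisfy no non-trivial identity. The induction follows Whitman's solution of the word problem for free lattices \cite{Whi}. Santocanale and Wehrung proved an analogous statement for extended permutohedra \cite{SW}.

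A \emph{network} is a finite poset with least and greatest elements $0\neq1$, together with a set of \emph{edges} $u<u'$, each labelled by a variable. The series composite $Y\cdot Y'$ identifies the top of $Y$ with the bottom of $Y'$. The parallel composite $Y\,\|\,Y'$ identifies the two bottoms and the two tops, and $Y$, $Y'$ are its \emph{branches}. A \emph{collapse} is a monotone map preserving $0$ and $1$ which sends each edge to a point or to an edge with the same label. There are evident collapses from $Y\cdot Y'$ to $Y$ and to $Y'$, which we write $u\mapsto u_-$ and $u\mapsto u_+$.

A \emph{link} from $X$ to $Y$ is a relation ${\preceq}\subseteq X\times Y$ such that:
\begin{enumerate}
\item $u'\leq u\preceq v\leq v'$ implies $u'\preceq v'$;
\item $0\preceq0$, $1\preceq1$ and $1\not\preceq0$;
\item if $u<u'$ and $v<v'$ are edges with the same label, $u\preceq v$ and $u'\preceq v'$, then $u'\preceq v$.
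\end{enumerate}
Links pull back along collapses of either network, and the intersection of two links is a link. For parallel composites the axioms may be checked branch by branch.

For a lattice term $s$ and $n\geq1$, define a network $Y^n_s$ recursively. If $s$ is a variable, it is a single edge with that label. Put $Y^n_{s_1\vee s_2}=Y^n_{s_1}\cdot Y^n_{s_2}$ and $Y^n_{s_1\wedge s_2}=Y_{(1)}\,\|\,Y_{(2)}$, where $Y_{(i)}$ is the series composite of $n$ copies of $Y^n_{s_i}$. Define $X^n_s$ in the same way with $\wedge$ and $\vee$ interchanged. There are collapses $Y^{n+1}_s\to Y^n_s$ and $X^{n+1}_s\to X^n_s$.

\begin{lemm}\label{lem:link}
If $s\not\leq t$ in the free lattice, there is a link from $X^n_t$ to $Y^n_s$ for all large $n$.
\end{lemm}

\begin{proof}
It suffices to find one $n$. We use induction on the total length of the terms. If $s$ and $t$ are variables, they are distinct, and the relation prescribed by (1) and (2) is a link. If $s=s_1\vee s_2$, then some $s_i\not\leq t$, and we pull back along $Y^n_s\to Y^n_{s_i}$. The case where $t$ is a meet is dual. If $s=s_1\wedge s_2$ and $t$ is a variable, then both $s_i\not\leq t$. The resulting links to the two branches agree on $\{0,1\}\times\{0,1\}$, so they glue. The case where $s$ is a variable and $t$ is a join is dual.

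Finally let $s=s_1\wedge s_2$ and $t=t_1\vee t_2$. For large $n$ there are links $\preceq_i$ from $X^n_t=X_{(1)}\,\|\,X_{(2)}$ to $Y^n_{s_i}$, and links $\preceq^j$ from $X^n_{t_j}$ to $Y^n_s=Y_{(1)}\,\|\,Y_{(2)}$. The networks $X^{n+1}_t$ and $Y^{n+1}_s$ collapse to
\[(X^n_{t_1}\cdot X_{(1)})\,\|\,(X^n_{t_2}\cdot X_{(2)})\qquad\text{and}\qquad(Y_{(1)}\cdot Y^n_{s_1})\,\|\,(Y_{(2)}\cdot Y^n_{s_2}).\]
For $u$ in the $j$th branch of the first network and $v$ in the $i$th branch of the second, set
\[u\preceq v\iff u_-\preceq^jv_-\text{ and }u_+\preceq_iv_+.\]
On each pair of branches this is an intersection of two links. We check that the definitions agree where branches meet. If $u=0$ or $v=1$, then always $u\preceq v$. If $u=1$, the condition $1\preceq_iv_+$ forces $v_+\neq0$ and hence $v_-=1$. The other condition is then automatic, so the relation does not depend on $j$. Dually, for $v=0$ it does not depend on $i$.
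\end{proof}

\begin{prop}\label{prop:free}
Every non-trivial lattice identity fails in $\Tr(L)$ for some finite Boolean lattice $L$. Every universal lattice contains a free lattice of countably infinite rank.
\end{prop}

\begin{proof}
Let $s\not\leq t$, and take a link from $X=X^n_t$ to $Y=Y^n_s$. The link extends the orders of $X$ and $Y$ to a partial order on $X\sqcup Y$. Embed this poset in a finite Boolean lattice $L$. For a variable $x$, let $T_x\in\Tr(L)$ be generated by the edges of $Y$ labelled $x$. By axiom (3), the edges of $X$ labelled $x$ lie in $\lp T_x$.

Let $s(T)$ and $t(T)$ be the values of the two terms at $(T_x)_x$. Induction over the construction of the networks, using Lemma~\ref{lem:perp}(1) for $X$, gives
\[(0_Y\leq1_Y)\in s(T)\qquad\text{and}\qquad(0_X\leq1_X)\in\lp t(T).\]
By axiom (2) we have $(0_X\leq1_X)\hits(0_Y\leq1_Y)$. Hence $s(T)\not\subseteq t(T)$.

Taking one factor for each such pair $(s,t)$, we embed the free lattice of countable rank in a product $\prod_k\Tr(L_k)$. Lifts of its generators along a lattice surjection again generate a free lattice.
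\end{proof}

\section{Families which are not acyclic are universal}\label{sec:constructions}

Throughout this section $\fami$ is a multiplicative family. If it is not acyclic, then it contains a non-abelian $p$-group, a non-abelian simple group, or a cycle of towers. We treat these in turn.

\subsection{Non-abelian $p$-groups}

\begin{lemm}\label{lem:laws}
Suppose that $\fami$ contains $C_{p^2}$ and a non-abelian $p$-group $P$. Then $\fami$ contains every group of class at most two which satisfies $x^{p^2}=[x,y]^p=1$.
\end{lemm}

\begin{proof}
A finite group satisfying all laws of $P\times C_{p^2}$ is a subquotient of a finite power of that group \cite[Chapter~1, \S5]{Neu}. Write such a law as $\prod_ix_i^{m_i}\prod_{i<j}[x_i,x_j]^{m_{ij}}\cdot w$, with $w$ in the third term $\gamma_3$ of the lower central series. Setting all variables but one equal to $1$ shows that $x^{m_i}$ is a law, so $p^2\mid m_i$. Keeping two variables then shows that $[x,y]^{m_{ij}}\in\gamma_3(\langle x,y\rangle)$ for all $x,y\in P$. As $P$ is nilpotent and not abelian, $p\mid m_{ij}$. So the law holds in all the groups in question.
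\end{proof}

\begin{prop}\label{prop:pgroups}
If $\fami$ contains $C_{p^2}$ and a non-abelian $p$-group, then it contains a rigid system.
\end{prop}

\begin{proof}
For a subfield $k\subset\overline{\FF}_p$ of finite odd degree we define a group $P(k)$. If $p$ is odd, let $W_2(k)$ be the ring of Witt vectors of length two, and let $P(k)=W_2(k)^3$ with multiplication $x+y+\frac p2(x\times y)$. If $p=2$, let $P(k)=k^2\times k$ with multiplication
\[(v,z)(w,z')=(v+w,\ z+z'+v_1w_1+v_1w_2+v_2w_2).\]
Let $Z(k)$ be the central subgroup $pW_2(k)^3$ or $0\times k$ respectively. Then $V(k)=P(k)/Z(k)$ is $k^3$ or $k^2$. The commutator map $\omega\colon V(k)\times V(k)\to Z(k)$ is the cross product or the determinant. So it is $k$-bilinear, its values generate $Z(k)$, and $\omega(v,w)=0$ exactly when $v$ and $w$ are $k$-dependent. All $p$th powers lie in $Z(k)$, and $x^p=1$ exactly when $x\in Z(k)$. For $p=2$ the last claim holds because $v_1^2+v_1v_2+v_2^2$ is anisotropic over fields of odd degree.

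Choose odd primes $\ell_i$ and $\ell'_n$, all distinct. For $a\subseteq I_n$ let $k^n_a$ be the field of degree $\ell'_n\prod_{i\in a}\ell_i$. Thus $k^n_a\subseteq k^m_c$ if and only if $n=m$ and $a\subseteq c$. Put
\[Z^n=Z(k^n_{I_n})\qquad\text{and}\qquad G^n_a=P(k^n_a)Z^n\leq P(k^n_{I_n}).\]
These groups lie in $\fami$ by Lemma~\ref{lem:laws}, and they increase strictly with $a$.

Let $\phi$ witness $(G^n_a\leq G^n_b)\hits(G^m_c\leq G^m_d)$; we omit superscripts on the fields. As $\phi(Z^n)\leq Z^m$, it induces an additive map $g\colon V(k_b)\to V(k_d)$ with $\omega(gv,gw)=\phi(\omega(v,w))$. This map sends $V(k_a)$, but not $V(k_b)$, into $V(k_c)$. If the image of $g$ lay in a $k_d$-line, then $\phi$ would kill $Z(k_b)$ and hence all $p$th powers, forcing $g=0$. So the image contains two independent vectors.

Fix $\lambda\in k_b$. For all $v$ and $w$ we have
\[\omega(g(\lambda v),gv)=0\qquad\text{and}\qquad\omega(g(\lambda v),gw)=\omega(gv,g(\lambda w)).\]
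If $gv=0$, the second equation gives $g(\lambda v)=0$. If $gv\neq0$, the first gives $g(\lambda v)=\mu_v\,gv$ for some $\mu_v\in k_d$. The second then gives $\mu_v=\mu_w$ when $gv$ and $gw$ are independent, and hence in general by comparison with a third vector. So there is $\sigma(\lambda)\in k_d$ with $g(\lambda v)=\sigma(\lambda)gv$ for all $v$.

The map $\sigma$ is a field embedding. Hence $k_b\subseteq k_d$, and $\sigma$ maps each subfield of $k_b$ onto itself. As $V(k_a)$ spans $V(k_b)$ over $k_b$, some $v\in V(k_a)$ has $gv\neq0$. Then $k_a\,gv\subseteq V(k_c)$, so $k_a\subseteq k_c$. Finally, $k_b\subseteq k_c$ would imply $g(V(k_b))\subseteq V(k_c)$. Therefore $n=m$, $a\subseteq c$, $b\subseteq d$ and $b\not\subseteq c$.
\end{proof}

\subsection{A gluing construction}

The two remaining constructions have a common shape. Each index $i$ gives a block of coordinates in a direct product, and a homomorphism will either preserve a block or make it abelian. The following linear algebra ties the blocks together.

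\begin{constr}\label{con:glue}
Fix a prime $q$. Suppose given finite sets $B_i$ for $i\geq1$, large enough that for $i\in I_n$ we can choose disjoint subsets $B_{ij}\subseteq B_i$ of size $2^{j+1}$, one for each $j\in I_n\setminus\{i\}$. Let $E_i$ be the $\FF_q$-vector space with basis $B_i$, and let $g_{ij}\in E_i$ be the sum of the elements of $B_{ij}$. The \emph{weight} of a vector of $E_i$ is the size of its support. Put
\[E^n=\Bigl(\bigoplus_{i\in I_n}E_i\Bigr)\Big/\langle g_{ij}-g_{ji}\rangle.\]
For $b\subseteq I_n$, let $U^n_b\subseteq E^n$ be the sum of the images of the $E_i$ with $i\in I_n\setminus b$.

If a combination of the relations has zero component in $E_j$, then it involves no relation with index $j$. It follows that $E_i$ embeds in $E^n$, and that
\begin{equation}\label{eq:cap}
E_i\cap U^n_b=\langle g_{ij}\mid j\in I_n\setminus b\rangle\qquad\text{for }i\in b.
\end{equation}
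In particular, a vector of weight one or two in $E_i$ lies in no other $E_j$, and in no $U^n_b$ with $i\in b$.
\end{constr}

\begin{lemm}\label{lem:glue}
Let $a\subseteq b\subseteq I_n$ and $c\subseteq d\subseteq I_m$. Let $f\colon U^m_c\to E^n$ be linear, and let $\Sigma\subseteq(b\setminus a)\cap(d\setminus c)$ be non-empty. Suppose that $f$ maps $E_i$ to itself preserving weights for $i\in\Sigma$, and that $f(E_j)\subseteq U^n_b$ for $j\in I_m\setminus(c\cup\Sigma)$. Then $n=m$ and $(a\subseteq b)\hits(c\subseteq d)$.
\end{lemm}

\begin{proof}
Pick $i\in\Sigma$. Its existence gives $n=m$ and $b\not\subseteq c$. Suppose that $j\in b\setminus(c\cup\Sigma)$. Then $f(g_{ij})=f(g_{ji})$ is a vector of weight $2^{j+1}$ in $E_i\cap U^n_b$. By \eqref{eq:cap}, its weight is a sum of distinct powers $2^{j'+1}$ with $j'\notin b$, which is impossible. So $b\subseteq c\cup\Sigma\subseteq d$. As $a$ is disjoint from $\Sigma$, we also get $a\subseteq c$.
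\end{proof}

\begin{constr}\label{con:shape}
We will choose disjoint non-empty finite sets $\Omega_i$, and non-abelian groups $D_x\in\fami$ for $x\in\Omega_i$. Put $\Omega_a=\bigcup_{i\in a}\Omega_i$. We will also choose abelian subgroups $H^n\leq\prod_{x\in\Omega_{I_n}}D_x$, and set
\[G^n_a=H^n\cdot\prod_{x\in\Omega_a}D_x'.\]
In both applications the derived subgroup of $G^n_a$ is $\prod_{x\in\Omega_a}D_x'$, so these groups increase strictly with $a$. In both, $\Hom(H^n,\FF_q)=E^n$, and the characters in $U^n_a$ depend only on the coordinates outside $\Omega_a$. Hence they extend uniquely to $G^n_a$.

Let $\phi$ witness $(G^n_a\leq G^n_b)\hits(G^m_c\leq G^m_d)$. Since $\phi(H^n)\leq G^m_c$, we get a linear map
\[f\colon U^m_c\to E^n,\qquad f(\chi)=\chi\circ\phi|_{H^n}.\]
For $z\in\Omega_{I_m\setminus c}$ put $\phi_z=\pr_z\circ\phi$. Then $\phi_z(G^n_a)$ lies in the abelian group $\pr_z(H^m)$. Call $z$ \emph{active} if $\phi_z(D_x')\neq1$ for some $x\in\Omega_b$. In that case $x\in\Omega_{b\setminus a}$ and $z\in\Omega_{d\setminus c}$. Some $z$ is active, as otherwise $\phi$ would send $(G^n_b)'$ into $(G^m_c)'$, and hence $G^n_b$ into $G^m_c$.
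\end{constr}

\subsection{Simple groups}

We use graphs of increasing girth and chromatic number, a standard device for excluding graph homomorphisms \cite{HN}.

\begin{prop}\label{prop:simple}
If $\fami$ contains a non-solvable group, then it contains a rigid system.
\end{prop}

\begin{proof}
The family contains a non-abelian simple group $S$. By the theorems of Feit--Thompson, Burnside and Brauer--Suzuki, a Sylow $2$-subgroup of $S$ is not trivial, cyclic or generalized quaternion (see \cite{Gor}). So we may fix a subgroup $\FF_2^2\leq S$.

There are graphs of arbitrarily large girth and chromatic number \cite{Erd}. Passing to induced subgraphs, we choose graphs $\Delta_i$ with vertex sets $B_i$ such that:
\begin{enumerate}
\item the chromatic numbers of the $\Delta_i$ are at least four and strictly increasing;
\item deleting any vertex of $\Delta_i$ lowers its chromatic number, so that $\Delta_i$ is connected;
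\item the girth of $\Delta_j$ exceeds $|B_i|$ for all $i<j$;
\item the sets $B_i$ are large enough for Construction~\ref{con:glue}.
\end{enumerate}
Take $q=2$. Let $\Omega_i$ be the set of edges of $\Delta_i$, let $D_x=S$, and let $H^n=\Hom(E^n,\FF_2)$. We embed $H^n$ in the product by giving $h$ the coordinate $(h(u),h(v))\in\FF_2^2$ at the edge $x=\{u,v\}$, after ordering its ends. Write $P_x\subseteq E^n$ for the plane spanned by $u$ and $v$. We are now in the setting of Construction~\ref{con:shape}; let $\phi$ and $f$ be as there.

If $z$ is not active, the characters in $f(P_z)$ vanish on $H^n\cap(G^n_b)'$. This subgroup is the annihilator of $U^n_b$, so $f(P_z)\subseteq U^n_b$.

If $z$ is active, then $\phi_z$ maps some $D_x$ isomorphically onto $S$. It therefore kills the kernel of $\pr_x$, which centralizes $D_x$. So $\phi_z=\alpha\circ\pr_x$ for an automorphism $\alpha$ of $S$. As $\pr_x(H^n)=\FF_2^2$ and $\phi_z(H^n)\leq\FF_2^2$, the automorphism $\alpha$ preserves $\FF_2^2$. Hence $f$ maps $P_z$ isomorphically onto $P_x$.

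Suppose that $z\in\Omega_i$ is active, with $x\in\Omega_j$ as above. The non-zero vectors of $P_x$ lie neither in $U^n_b$ nor in any $E_{j'}$ with $j'\neq j$. So every edge adjacent to $z$ is active, with the same index $j$. By connectedness this holds for every edge of $\Delta_i$. Thus $f$ is a graph homomorphism from $\Delta_i$ to the graph obtained from $\Delta_j$ by adding, for each edge $\{u,v\}$, a vertex $u+v$ joined to $u$ and $v$.

Let $\Delta$ be the subgraph of $\Delta_j$ induced on $f(B_i)\cap B_j$. The added vertices have degree two, so any colouring of $\Delta$ with at least three available colours extends over them. Hence the chromatic number of $\Delta$ is at least that of $\Delta_i$. Now (1) excludes $j<i$, and (3) excludes $j>i$ because $\Delta$ would be a forest. So $j=i$, and by (2) the map $f$ permutes $B_i$. Lemma~\ref{lem:glue} applies, with $\Sigma$ the set of those $i$ for which $\Omega_i$ contains an active edge.
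\end{proof}

\subsection{Cycles of towers}

\begin{prop}\label{prop:cycle}
If $\Gamma(\fami)$ has a directed cycle, then $\fami$ contains a rigid system.
\end{prop}

\begin{proof}
Choose distinct primes $q_t$, indexed by $t\in\ZZ/k$ with $k\geq2$, and $(q_t,q_{t+1})$-towers
\[D_t=A_t\rtimes(V_t\rtimes\langle\gamma_t\rangle)\in\fami.\]
We have $[V_t,\gamma_t]=V_t$ and $[A_t,V_t]=A_t$, so $D_t'=A_tV_t$. The group $\langle\gamma_t\rangle$ permutes the non-trivial characters of $V_t$ freely. After extending scalars it therefore permutes the $V_t$-eigenspaces of $A_t/q_{t+1}A_t$ freely, and so it has a non-zero fixed vector. By (F2), $C_{A_t}(\gamma_t)$ is a non-zero direct summand of $A_t$. Choose an element $\alpha_t$ of order $q_{t+1}^2$ in it.

Let $\Omega_i=\ZZ/k\ell_i$, for distinct large primes $\ell_i$. The \emph{type} of $x\in\Omega_i$ is its residue $t$ modulo $k$, and we write $D_x=D_t$, $q_x=q_t$, and so on. For each type $t$, apply Construction~\ref{con:glue} over $\FF_{q_t}$ to the sets $B^t_i$ of elements of type $t$ in $\Omega_i$. Let $H^n$ be the group of tuples
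\[h=(h_x)\in\prod_{x\in\Omega_{I_n}}\ZZ/q_x^2\qquad\text{with}\qquad\sum_{x\in B^t_{ij}}h_x=\sum_{x\in B^t_{ji}}h_x\quad\text{for all }t\text{ and }i\neq j.\]
Embed it in $\prod_xD_x$ by giving $h$ the coordinate $\gamma_x^{h_x}\alpha_x^{h_{x+1}}$ at $x$.

Let $H_t$ be the Sylow $q_t$-subgroup of $H^n$. The equations involve disjoint sets of variables, so $H_t$ is free over $\ZZ/q_t^2$. Moreover $\Hom(H^n,\FF_{q_t})$ is the space $E^n$ of type $t$, the basis element $x$ corresponding to the character $e_x(h)=h_x\bmod q_x$. For $x$ of type $t$, the group $H_t$ acts irreducibly on $V_x$, with kernel $H_t\cap\ker e_x$. We are therefore in the setting of Construction~\ref{con:shape} for every type. Let $\phi$ be as there. We use the symbols $f$ and $U^n_b$ for all types.

There are homomorphisms $\eta_z\colon H^n\to\ZZ/q_z^2$, for $z\in\Omega_{I_m\setminus c}$, such that
\[\phi_z(h)=\gamma_z^{\eta_z(h)}\alpha_z^{\eta_{z+1}(h)}\qquad\text{and}\qquad f(e_z)=\eta_z\bmod q_z.\]

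\emph{Claim 1. If $z$ is not active, then $f(e_{z+1})\in U^n_b$.}

The map $\eta_{z+1}$ vanishes on $H^n\cap(G^n_b)'$, which is the kernel of
\[H^n\longrightarrow\prod_{x\notin\Omega_b}\ZZ/q_x^2\times\prod_{x\in\Omega_b}\ZZ/q_x.\]
Since $\ZZ/q_{z+1}^2$ is self-injective, $\eta_{z+1}$ extends to this product. On the factors with $x\in\Omega_b$ the extension vanishes modulo $q_{z+1}$. This proves the claim.

\emph{Claim 2. If $\phi_z(D_x')\neq1$, then $x$ and $z$ have the same type, $f(e_z)$ is a non-zero multiple of $e_x$, and $f(e_{z+1})$ is a multiple of $e_{x+1}$.}

Let $t$ be the type of $x$. As $A_x=[A_x,V_x]$, the group $V=\phi_z(V_x)$ is non-trivial. The action of $H_t$ shows that $\phi_z$ is injective on $V_x$ and that $[V,\phi_z(H_t)]=V$. If $z$ had another type, then $\phi_z(H_t)$ would be a non-trivial subgroup of $A_z$. Then $A_z$ would be a $q_t$-group containing $V$, although $|V|$ is prime to $q_t$. So $z$ has type $t$.

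An element of $H_t$ killed by $f(e_z)$ is killed by $\phi_z$, so it centralizes $V_x$ and is killed by $e_x$. Hence $f(e_z)$ is a non-zero multiple of $e_x$. Next, $V$ is conjugate to $V_z$ by Sylow's theorem, so $C_{A_z}(V)$ is trivial. If $h\in H_{t+1}$ has $h_{x+1}=0$, then $h$ centralizes $V_x$, and so $\phi_z(h)\in C_{A_z}(V)$ is trivial. Thus $\eta_{z+1}$ is a multiple of $h\mapsto h_{x+1}$, which proves the claim.

For active $z$, Claim 2 determines the element $x=x(z)\in\Omega_{b\setminus a}$, because distinct characters $e_x$ are not proportional. As $e_x\notin U^n_b$, Claim 1 shows that $z-1$ is active. Claim 2 applied to $z-1$ then gives $x(z-1)=x(z)-1$. So if $\Omega_i$ contains an active element, all its elements are active, and $z\mapsto x(z)$ is a map $\ZZ/k\ell_i\to\ZZ/k\ell_j$ commuting with translation. This forces $\ell_j\mid\ell_i$, so $i=j$ and the map is a bijection. Hence $f$ permutes the basis of $E_i$ up to non-zero scalars. If $j\in I_m\setminus c$ and $\Omega_j$ has no active element, then $f(E_j)\subseteq U^n_b$ by Claim 1. Lemma~\ref{lem:glue}, applied in any one type, completes the proof.
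\end{proof}

\subsection{The dichotomy}

We collect the results of the paper in the following theorem.

\begin{thm}\label{thm:main}
Let $\fami$ be a multiplicative global family which contains $C_{p^2}$ whenever it contains a non-abelian $p$-group, for example one containing all abelian groups. The following are equivalent:
\begin{enumerate}
\item $\fami$ is acyclic;
\item every endopure transfer in $\fami$ is affine;
\item every endopure subgroup of a group in $\fami$ is maximal;
\item $\TrG(\fami)$ is distributive;
\item $\TrG(\fami)$ satisfies a non-trivial lattice identity;
\item $\TrG(\fami)$ is not universal.
\end{enumerate}
When these hold, $\TrG(\fami)$ is the lattice of down-closed sets of affine transfers in $\fami$. When they fail, it contains a free lattice of countably infinite rank, and every $\TrG(\mathcal E)$ and every $\Tr(G)$ is a complete subquotient of it.
\end{thm}

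\begin{proof}
Theorem~\ref{thm:affine} gives (1)$\Rightarrow$(2), Theorem~\ref{thm:classification} gives (3)$\Rightarrow$(4), and Proposition~\ref{prop:free} gives (5)$\Rightarrow$(6). The implications (2)$\Rightarrow$(3) and (4)$\Rightarrow$(5) are clear. If (1) fails, then $\fami$ contains a rigid system by one of Propositions~\ref{prop:pgroups}, \ref{prop:simple} and~\ref{prop:cycle}. So (6) fails by Proposition~\ref{prop:rigid}. The final statements are Theorem~\ref{thm:classification} and Propositions~\ref{prop:all} and~\ref{prop:free}.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Acyclic families}

An $(r,q)$-tower has derived length three, exponent divisible by $q^2$ and order divisible by $q^4$. Its only non-trivial normal Sylow subgroup is the one at $q$. Theorem~\ref{thm:classification}, which needs no closure under products, therefore classifies the global transfer systems for each of the following families:
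\begin{enumerate}
\item metabelian A-groups;
\item solvable A-groups of square-free exponent;
\item solvable groups of cube-free order;
\item A-groups having a Sylow tower for a fixed ordering of the primes, such as supersolvable A-groups.
\end{enumerate}

\begin{ex}
For abelian groups, every affine transfer is equivalent in the preorder to some $(C_{p^{e-1}}\leq C_{p^e})$. By Proposition~\ref{prop:order} these form one chain for each prime, with no relations between the chains. We recover the product of chains found in \cite{Bar2}.
\end{ex}

\begin{ex}
Consider the groups of square-free order. In an affine transfer we have $e=1$ and $V=\FF_p$, and $J$ acts through a cyclic quotient which splits. So up to equivalence the affine transfers are $[p,m]=(C_m\leq C_p\rtimes C_m)$, with $m\mid p-1$ and faithful action. Proposition~\ref{prop:order} gives
\[[p,m]\leq[q,n]\iff(p=q\text{ and }m\mid n)\ \text{ or }\ (m=1\text{ and }p\mid n).\]
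The global transfer systems are the down-closed subsets of this poset.
\end{ex}

\begin{ex}
For the groups of order at most six, the poset consists of the isolated point $(1\leq C_5)$ together with
\[(C_2\leq C_4)<(1\leq C_2)<(C_2\leq S_3)>(1\leq C_3).\]
It has $14$ down-closed subsets, in agreement with the machine computation in \cite[\S5.5]{BB}.
\end{ex}

\subsection{There is no largest distributive family}

Let
\[G_1=(\ZZ/9)^4\rtimes(C_5\rtimes C_2)\qquad\text{and}\qquad G_2=(\ZZ/4)^3\rtimes(C_7\rtimes C_3).\]
The first module is the sum-zero part of the permutation module of the dihedral group on five points. The second is the lift of the faithful module $\FF_8$. Each $G_i$ is an A-group with a Sylow tower. So the multiplicative family generated by $G_i$ and the abelian groups is acyclic, and its lattice is distributive. However, $G_1$ is a $(2,3)$-tower and $G_2$ is a $(3,2)$-tower. Any multiplicative family containing both has a universal lattice, even if all of its groups are solvable with abelian Sylow subgroups.

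\subsection{Groups of prime exponent}\label{subsec:hyp}

The hypothesis on $C_{p^2}$ in Theorem~\ref{thm:main} is automatic for $p=2$, but it cannot be dropped for odd $p$. The groups of exponent $p$ do not form an acyclic family, yet their only endopure transfer is $(1\leq C_p)$ \cite[\S5.4]{BB}. For nilpotent groups this is the only correction needed.

\begin{coro}
Let $\fami$ be a multiplicative family of nilpotent groups. Then $\TrG(\fami)$ is universal if, for some prime $p$, the family contains both $C_{p^2}$ and a non-abelian $p$-group. Otherwise it is distributive.
\end{coro}

\begin{proof}
The first statement follows from Propositions~\ref{prop:pgroups} and~\ref{prop:rigid}. Projection to a Sylow subgroup shows that a nilpotent group with an endopure subgroup is a $p$-group. In the second case such a group is abelian or has exponent $p$, so its endopure subgroups are maximal. Now apply Theorem~\ref{thm:classification}.
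\end{proof}

We leave open whether the alternative between distributivity and universality holds for every multiplicative family. By the results above, a counterexample would consist of solvable groups, not all nilpotent, and for some odd $p$ it would contain a non-abelian $p$-group but not $C_{p^2}$.

\end{document}
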